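\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\sign}{sign}
\newcommand{\pf}{\noindent\textbf{Proof.} }
\newcommand{\epf}{\hfill$\blacksquare$\par\medskip}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{problem}{Problem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\title{Representing convex bodies by points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{center}\textbf{Abstract}\end{center}
We prove that among any $(3n)^{10}$ disjoint convex bodies in general position in the plane there are $n$ whose order type is \emph{representable by points}, and that $cn^2/\log n$ bodies are not enough. The previous upper bound in this problem of Hubard was exponential. For noncrossing bodies the answer is not polynomial: we show that it is $n^{\Theta(\log\log n)}$. As a consequence, the largest \emph{stretchable} subarrangement that can be guaranteed in an arrangement of $N$ pseudolines has size $N^{\Theta(1/\log\log N)}$.

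\section{Introduction}
In 1935 Paul Erd\H{o}s and George Szekeres published their theorem that \emph{sufficiently many points in general position in the plane always include the vertices of a convex $n$-gon} \cite{ES}. We write $ES(n)$ for the least number of points that suffices. In 1989 Tibor Bisztriczky and G\'abor Fejes T\'oth showed that the points can be replaced by disjoint convex bodies \cite{BF}, and J\'anos Pach and G\'eza T\'oth later allowed the bodies to overlap without crossing \cite{PT2}. Here a convex body is a nonempty compact convex set in the plane.

\begin{definition}
A family of convex bodies is \textbf{in convex position} if no member lies in the convex hull of the others, and \textbf{in general position} if this holds for each of its triples. It is \textbf{noncrossing} if $A\setminus B$ is connected for all members $A$ and $B$.
\end{definition}

As in \cite{HMMS}, tangent pairs of bodies and lines tangent to three bodies are excluded throughout. Let $M(n)$ and $M_{noncr}(n)$ be the analogues of $ES(n)$ for disjoint and for noncrossing families in general position. Bisztriczky and Fejes T\'oth conjectured that $M(n)=ES(n)$. Alfredo Hubard, Luis Montejano, Emiliano Mora and Andrew Suk approached this conjecture by orienting triples of bodies.

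\begin{definition}
A triple $(A,B,C)$ of noncrossing bodies is \textbf{counterclockwise oriented} if the boundary of $\conv(A\cup B\cup C)$ contains points of $A$, $B$ and $C$ in this counterclockwise order.
\end{definition}

A triple may have both orientations. Even so, orientations detect convex position, as they do for points.

\begin{theorem}\label{hmms}\cite{HMMS}
A noncrossing family is in convex position exactly when it can be ordered so that all its increasing triples are counterclockwise oriented.
\end{theorem}

\begin{definition}
A noncrossing family $\mathcal F$ in general position is \textbf{representable} if there are points $p_A$, $A\in\mathcal F$, no three collinear, such that $(A,B,C)$ is counterclockwise oriented whenever $(p_A,p_B,p_C)$ is.
\end{definition}

By Theorem \ref{hmms}, a representable family cannot violate the conjecture. Hubard asked for the least $r(n)$ such that any $r(n)$ disjoint convex bodies in general position include a representable subfamily of size $n$ \cite[Problem 1]{HMMS}. We define $r_{noncr}(n)$ in the same way for noncrossing bodies.

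Pach and T\'oth \cite{PT3} found nine disjoint segments that are not representable, and deduced that $r(n)=\Omega(n^{\log 9/\log 8})$, an exponent of about $1.057$. Suk \cite{Suk1} proved that $O(n^4)$ bodies suffice when all of them are segments. For general bodies, the only upper bound we know of comes from the fact that a family in convex position is representable:
$$r(n)\le r_{noncr}(n)\le M_{noncr}(n)\le 2^{n+O(\sqrt{n\log n})}.$$
The last inequality is due to Holmsen, Mojarrad, Pach and Tardos \cite{HMPT}, building on \cite{DHH1} and \cite{Suk2}. Since $ES(n)>2^{n-2}$, this route cannot give a subexponential bound.

The next two theorems are the main results of this paper. The letters $c$ and $C$ denote positive absolute constants, and logarithms are binary.

\begin{theorem}\label{disjoint}
For all large $n$,
$$\frac{cn^2}{\log n}\le r(n)\le (3n)^{10}.$$
\end{theorem}

\begin{theorem}\label{noncr}
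For all large $n$,
$$n^{c\log\log n}\le r_{noncr}(n)\le n^{C\log\log n}.$$
\end{theorem}

The proof of Theorem \ref{noncr} takes place in arrangements of pseudolines, and it answers the same question for them. An arrangement is \emph{stretchable} if it is isomorphic to an arrangement of straight lines.

\begin{corollary}\label{stretch}
For all large $N$, every arrangement of $N$ pseudolines has a stretchable subarrangement with at least $N^{c/\log\log N}$ members, and some simple arrangement of $N$ pseudolines has none with $N^{C/\log\log N}$ or more members.
\end{corollary}

Sections 2 and 3 prove the upper bounds of Theorems \ref{disjoint} and \ref{noncr}, and Section 4 proves the lower bounds. The final section returns to the conjecture and to oriented matroids, and lists some open problems.

\section{A polynomial bound}

We first rewrite orientations in a form that is easier to work with. Let $A$ and $B$ be noncrossing bodies, neither containing the other. They have exactly two common supporting lines with both bodies on the same side (see \cite[Section 2.4]{DHH1}). Direct these lines so that the bodies are on the left. One of them touches $A$ before $B$, and we let $H_{AB}$ be the open halfplane on its right. The other gives $H_{BA}$.

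\begin{definition}
The \textbf{sign} $\chi(A,B,C)$ is $+1$ if $C$ meets $H_{BA}$ but not $H_{AB}$, it is $-1$ if $C$ meets $H_{AB}$ but not $H_{BA}$, and it is $0$ otherwise.
\end{definition}

\noindent\emph{Remark 1:} Walk counterclockwise around $\conv(A\cup B\cup C)$ and list the bodies that are met. The list passes directly from $A$ to $B$ once if $C$ misses $H_{AB}$, and never otherwise. So $\chi(A,B,C)$ is the number of passages from $A$ to $B$ minus the number from $B$ to $A$. Each body is entered as often as it is left, hence $\chi$ is alternating, and $\chi(A,B,C)=1$ exactly when the cyclic list is $A,B,C$. For points, $\chi$ is the usual orientation.

\medskip

\noindent\emph{Remark 2:} If a triple in general position has sign $0$, its list contains all three bodies and has at least four terms, so the triple has both orientations. Thus the points $p_A$ represent $\mathcal F$ if and only if
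$$\chi(p_A,p_B,p_C)=\chi(A,B,C)\quad\text{whenever}\quad \chi(A,B,C)\ne0 .$$

\noindent\emph{Remark 3:} A $3$-uniform hypergraph with $m$ vertices and at most $\delta m^3$ edges, where $\delta\ge m^{-2}$, has an independent set of size at least $1/(3\sqrt\delta)$. To see this, keep each vertex with probability $1/(m\sqrt{3\delta})$ and delete a vertex from each surviving edge.

\medskip

Following \cite{PT1} and \cite{HMMS}, we will distinguish two cases according to whether some line meets many bodies. The main step is to shrink the bodies along such a line to segments while changing few signs.

In the next two lemmas $V_1,\dots,V_t$ are finite sets with disjoint convex hulls, each having points strictly above and strictly below the $x$-axis. Let $\beta_i$ be the intersection of $\conv V_i$ with the axis, and let $V_i^+$ be the part of $V_i$ strictly above it. For an open halfplane $H$, put
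$$T_i(H)=\begin{cases}H\cap V_i^+&\text{if }H\cap\beta_i=\emptyset,\\ \emptyset&\text{otherwise.}\end{cases}$$

\begin{lemma}\label{nested}
For any two open halfplanes $H,H'$ there is at most one $i$ such that $T_i(H)$ and $T_i(H')$ are incomparable under inclusion.
\end{lemma}

\pf Suppose that $i$ and $j$ are two such indices. Then each of the three disjoint convex sets
$$D_0=\{y=0\}\setminus(H\cup H'),\quad D_1=\{y>0\}\cap H\setminus H',\quad D_2=\{y>0\}\cap H'\setminus H$$
meets both $\conv V_i$ and $\conv V_j$. A line separating these hulls therefore contains points $z_k\in D_k$ for $k=0,1,2$. The point $z_1$ is not between the other two, because they lie outside $H$. Likewise $z_2$ is not between the other two. Neither is $z_0$, because $z_1$ and $z_2$ lie above the axis. This is a contradiction. \epf

\begin{lemma}\label{anchor}
There are independent random points $p_i\in V_i^+$ such that, for every open halfplane $H$,
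$$\sum_{i=1}^t \Pr\big[T_i(H)\neq\emptyset \text{ and } p_i\notin T_i(H)\big]\le\sqrt t .$$
\end{lemma}

\pf The sum depends only on the individual distributions of the $p_i$, so we may ignore independence. There are finitely many sequences $(T_1(H),\dots,T_t(H))$. By the minimax theorem it is enough to consider a random halfplane $H$, with any finitely supported distribution, and to find fixed points $p_i$ satisfying the inequality.

Let $H'$ be an independent copy of $H$. Fix $i$, write $T=T_i(H)$ and $T'=T_i(H')$, and let $\gamma_i$ be the probability that $T$ and $T'$ are incomparable. Choose $p_i\in V_i^+$ to maximize $\Pr[p_i\in T]$. Call a set \emph{missed} if it is nonempty and does not contain $p_i$, and let $\alpha_i$ be the probability that $T$ is missed.

If $S\subset V_i^+$ is missed and $x\in S$, then the choice of $p_i$ gives
\begin{align*}
\Pr[T'\text{ is missed},\ S\subset T']&\le\Pr[x\in T',\ p_i\notin T']\le \Pr[p_i\in T',\ x\notin T']\\
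&\le\Pr[p_i\in T',\ S\text{ and }T'\text{ are incomparable}].
\end{align*}
Applying this with $S=T$, we obtain
\begin{align*}
\alpha_i^2&\le\Pr[\text{both missed, incomparable}]+2\Pr[\text{both missed},\ T\subset T']\\
&\le\Pr[\text{both missed, incomparable}]+2\Pr[T\text{ missed},\ p_i\in T',\text{ incomparable}]\\
&\le\gamma_i .
\end{align*}
By Lemma \ref{nested} we have $\sum\gamma_i\le1$, so $\sum\alpha_i\le\sqrt t$ by the Cauchy--Schwarz inequality. \epf

For segments we use the following observation. The idea of passing to monotone slopes and taking endpoints comes from Suk's work on segments \cite{Suk1}.

\begin{lemma}\label{segments}
Let $S_i=q_ip_i$ be disjoint segments crossing the $x$-axis, numbered from left to right along it, with $p_i$ above the axis and no three endpoints collinear. Let $\phi_i\in(0,\pi)$ be the angle of $p_i-q_i$. If the $\phi_i$ are nonincreasing, then every nonzero sign of three segments equals the sign of their upper endpoints. If the $\phi_i$ are nondecreasing, the same holds for the lower endpoints.
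\end{lemma}

\pf The second statement follows from the first by a half turn. Let $i<j<k$. Write $p_i=b_i+s_id_i$, where $b_i$ is on the axis, $s_i>0$, and $d_i$ is the unit vector of angle $\phi_i$. Consider the linear function $f(z)=\det(p_k-p_i,z)$. Since $\det(d_k,d_i)\ge0$,
$$f(d_i)=\det(b_k-b_i,d_i)+s_k\det(d_k,d_i)>0,$$
$$f(d_k)=\det(b_k-b_i,d_k)+s_i\det(d_k,d_i)>0.$$
The vector $d_j$ lies between $d_i$ and $d_k$, so $f(d_j)>0$ as well. On each of the three segments, $f$ is thus largest at the upper endpoint. Consequently $H_{S_kS_i}=\{f>f(p_i)\}$, and $S_j$ misses this halfplane if and only if $p_j$ does, that is, if and only if $\chi(p_k,p_i,p_j)=1$. \epf

\noindent\textbf{Theorem \ref{disjoint}, upper bound.} \emph{Any $N=(3n)^{10}$ disjoint convex bodies in general position include a representable subfamily of size $n$.}

\medskip

\pf No line is tangent to three bodies, so small perturbations preserve all signs. We may therefore replace the bodies by finite sets $V_1,\dots,V_N$ with disjoint convex hulls and with no three collinear points in their union. Signs of finite sets refer to their hulls. By Remark 2 we must find $n$ of the sets, and a point for each, so that every nonzero sign is matched. Put $t=9^4n^8$, so that $N=9n^2t$.

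\medskip

\noindent\emph{Case 1: some line has points of $t$ of the sets strictly on both sides.} Take this line as the $x$-axis, and let the sets be $V_1,\dots,V_t$. Choose $p_i$ by Lemma \ref{anchor}, and choose $q_i\in V_i$ below the axis in the same way, all independently. Let $S_i$ be the segment $q_ip_i$. An open halfplane $H$ is \emph{lost at $i$} if it meets $V_i$ but not $S_i$.

Fix $H$. The intervals $\beta_i$ are disjoint, so all but at most one of them are contained in $H$ or disjoint from $H$. If $\beta_i\subset H$, then $H$ meets $S_i$. The indices with $\beta_i\cap H=\emptyset$ are covered by Lemma \ref{anchor} and its mirror image. So the expected number of indices at which $H$ is lost is at most $2\sqrt t+1\le3\sqrt t$.

For $i<j<k$, shrink the triple in three steps:
$$(V_i,V_j,V_k)\to(V_i,V_j,S_k)\to(V_i,S_j,S_k)\to(S_i,S_j,S_k).$$
A step can change the sign only if one of the two halfplanes determined by the unchanged pair is lost at the third index. These halfplanes are independent of the segment chosen at that index. Hence the expected number of triples whose sign changes is at most
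$$3\cdot\binom t2\cdot2\cdot3\sqrt t\le 9t^{5/2}.$$
Fix an outcome with at most this many changes. By Remark 3 there are $t^{1/4}/9=n^2$ indices among which no sign changes. By the monotone subsequence theorem \cite{ES}, $n$ of the corresponding segments have monotone angles, and Lemma \ref{segments} provides the points.

\medskip

\noindent\emph{Case 2: there is no such line.} Suppose that three of the hulls have a transversal line. The directions of their transversals form a closed set, which is not the set of all directions. Arbitrarily close to a boundary direction there are directions in which some two of the hulls are strictly separated by a line. A transversal in the boundary direction is therefore an inner common tangent of two of the hulls. It passes through points of these two sets, so the third set has points strictly on both sides of it.

Each pair has at most two inner common tangents, so at most $N^2t$ triples have a transversal. By Remark 3 there are $\frac13\sqrt{N/t}=n$ sets no three of which have a transversal. Choose any point in each of them. For three hulls without a transversal, all choices of one point from each have the same sign, by continuity. If the sign of the hulls is nonzero, then Remark 1 shows that it is this common sign. \epf

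\section{A same-type theorem for pseudolines}

Lemma \ref{nested} depends on disjointness, and noncrossing bodies need a different argument. We work in the dual setting.

\begin{definition}
An \textbf{antipodal system} is a family of continuous functions $g_1,\dots,g_N$ on the circle $\mathbb R/2\pi\mathbb Z$ with $g_i(\theta+\pi)=-g_i(\theta)$, such that any two graphs meet in exactly two points and no three graphs have a common point.
\end{definition}

Over half of the circle the graphs form a simple arrangement of pseudolines. Let $\theta_{ij}$ be the angle at which $g_j-g_i$ changes from negative to positive, and let $v_{ij}$ be the crossing point of the two graphs at this angle. Put $\chi(i,j,k)=1$ if $g_k$ passes below $v_{ij}$, and $\chi(i,j,k)=-1$ otherwise. Remark 1, applied to the upper envelope, shows that $\chi$ is alternating. Since $g_k<g_i$ exactly on the arc $(\theta_{ik}-\pi,\theta_{ik})$, we have
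\begin{equation}\label{sin}
\chi(i,j,k)=\sign\sin(\theta_{ik}-\theta_{ij}).
\end{equation}
A system is \emph{representable} if some point set has the same signs.

The link with convex bodies is the support function $h_A(\theta)=\max_{x\in A}\langle x,\omega(\theta)\rangle$, where $\omega(\theta)=(\cos\theta,\sin\theta)$. A body $C$ misses $H_{AB}$ exactly when $h_C$ passes below the point at which $h_B$ overtakes $h_A$. We will use a reduction due to Dobbins, Holmsen and Hubard.

\begin{lemma}\label{dhh}\cite{DHH1}
For every noncrossing family $A_1,\dots,A_N$ in general position there is an antipodal system with $\chi(i,j,k)=\chi(A_i,A_j,A_k)$ whenever the latter sign is nonzero.
\end{lemma}

This is Lemma 2.3 of \cite{DHH1} together with the construction in the proof of their Lemma 2.7. That construction modifies the graphs of the support functions by triangle flips. Each flip leaves one orientation to a triple that had two, and affects no other triple. At the end the signs are those of a wiring diagram, whose double cover is the antipodal system. The flips are needed only for families with zero signs, and Corollary \ref{stretch} does not depend on them.

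The same-type lemma of B\'ar\'any and Valtr \cite{BV} finds large subsets of given point sets on which the orientation is constant. We want this property at all levels of a tree at once.

\begin{definition}
An antipodal system is \textbf{hierarchical} if its members can be placed at the leaves of a rooted binary tree so that the following holds. For each internal node $w$ and each proper ancestor $u$ of $w$, the sign $\chi(a,b,c)$ has a single value $\chi(w,u)$ as $a$ ranges below the first child of $w$, $b$ below the second child of $w$, and $c$ below the child of $u$ that does not lead to $w$.
\end{definition}

\begin{lemma}\label{realize}
Every hierarchical system is representable.
\end{lemma}

\pf Working down from the root, we choose a nonzero vector $d_w$ for each internal node $w$. For a proper ancestor $u$ of $w$, put $e_u=d_u$ if the first child of $u$ leads to $w$, and $e_u=-d_u$ otherwise. We require that
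\begin{equation}\label{dir}
\sign\det(d_w,e_u)=\chi(w,u)\quad\text{for all proper ancestors $u$ of $w$.}
\end{equation}
Suppose that the ancestors of $w$ have been handled. Take leaves $a$ and $b$ below the first and second children of $w$. For each proper ancestor $u$, take a leaf $c_u$ below the child of $u$ that does not lead to $w$, and put $f_u=\omega(\theta_{ac_u})$. If $u'$ lies strictly between $u$ and $w$, then (\ref{dir}) for $u'$, together with (\ref{sin}), gives
$$\sign\det(e_{u'},e_u)=\chi(a,c_{u'},c_u)=\sign\det(f_{u'},f_u).$$
So the vectors $\pm e_u$ have the same cyclic order as the vectors $\pm f_u$. The vector $\omega(\theta_{ab})$ lies in one of the open sectors cut out by the $\pm f_u$. Choose $d_w$ in the corresponding sector of the $\pm e_u$. Then (\ref{dir}) holds by (\ref{sin}).

Now let $|u|$ be the depth of $u$. For a leaf $a$ put $p_a=\sum\lambda^{|u|}d_u$, summing over the nodes $u$ whose second child leads to $a$. For $a,b,c$ as in the definition,
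$$p_b-p_a=\lambda^{|w|}(d_w+O(\lambda)),\qquad p_c-p_a=\lambda^{|u|}(e_u+O(\lambda)).$$
Every triple of leaves has this form after a permutation. By (\ref{dir}), the points $p_a$ have the required signs when $\lambda>0$ is small. \epf

\begin{theorem}\label{tree}
For all large $L$, every antipodal system with $L^{10L}$ members contains a hierarchical subsystem with at least $2^{L-1}$ members.
\end{theorem}

The proof needs two lemmas. Rotate the circle so that no crossing occurs at $\theta=0$, and number the functions so that $g_1(0)>\dots>g_N(0)$. We look only at the interval $[0,\pi]$. It contains the crossings $v_{ij}$ with $i<j$, which we call \emph{vertices}. Let $U(v)$ be the set of $i\in[N]$ for which $g_i$ passes strictly above $v$. We say that $v$ \emph{splits} a set $Y\subset[N]$ if $Y$ has elements both inside and outside $U(v)$.

The first lemma is a weak form, for pseudolines, of Matou\v{s}ek's partition theorem \cite{Ma1}. Its proof uses the $\varepsilon$-net argument of Haussler and Welzl \cite{HW}.

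\begin{lemma}\label{cell}
Let $N\ge2$, $0<\varepsilon<1$ and $s=\lceil7\varepsilon^{-1}\ln N\rceil$. Every set $X\subset[N]$ has a random subset $Y$, always of size at least $|X|/s^3$, such that each vertex splits $Y$ with probability at most $\varepsilon$.
\end{lemma}

\pf By the minimax theorem it is enough, given a probability distribution $\nu$ on the vertices, to find one set $Y\subset X$ of this size that is split with $\nu$-probability at most $\varepsilon$.

A \emph{cell} is a set $(X\cap J\cap U)\setminus U'$, where $J$ is an interval of $[N]$, $U$ is $[N]$ or some $U(v)$, and $U'$ is empty or some $U(v')$. There are at most $N^6$ cells. Draw $s$ independent vertices from $\nu$. Since $N^6e^{-\varepsilon s}<1$, we can fix a sample such that every cell split with $\nu$-probability more than $\varepsilon$ is split by a sampled vertex.

Let $v$ and $v'$ be sampled vertices at angles $\theta\le\theta'$. If $i\in U(v)\setminus U(v')$ and $j\in U(v')\setminus U(v)$, then $g_i(\theta)>g_j(\theta)$ and $g_i(\theta')<g_j(\theta')$, so $i<j$. Hence one cut divides $[N]$ into intervals on each of which $U(v)$ and $U(v')$ are nested. Making such a cut for every pair gives at most $\binom s2+1$ intervals, and on each of them the $s$ sampled sets form a chain. The differences of consecutive sets in these chains partition $X$ into at most $(\binom s2+1)(s+1)\le s^3$ cells, none of them split by a sampled vertex. Let $Y$ be the largest. \epf

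Call subsets of $[N]$ \emph{separated} if they are nonempty and lie in disjoint intervals.

\begin{lemma}\label{four}
To each pair of separated sets one can assign at most four vertices with the following property. If $A,B,C$ are separated, and none of them is split by a vertex assigned to the other two, then $\chi$ is constant on $A\times B\times C$.
\end{lemma}

\pf The \emph{envelopes} of $A$ are $\max_{a\in A}g_a$ and $\min_{a\in A}g_a$. Let $A$ precede $B$. Each $g_b-g_a$ is negative before one point of $(0,\pi)$ and positive after it, and this property is preserved by maxima and minima. So an envelope of $A$ crosses an envelope of $B$ exactly once, at a vertex $v_{ab}$. These are the four vertices assigned to $A$ and $B$.

We may assume that $A,B,C$ come in this order. Let $f,g,h$ be members or envelopes of $A,B,C$, respectively. They form an arrangement of three pseudolines without a common point. Its sign is determined by the side on which any one of them passes the crossing of the other two. The sign is $+1$ if and only if $g>\max(f,h)$ somewhere on $[0,\pi]$, and it is $-1$ if and only if $g<\min(f,h)$ somewhere on $[0,\pi]$.

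By hypothesis, the sign of three envelopes does not change when one of them is replaced by the other envelope of the same set. So all eight triples of envelopes have the same sign. If it is $+1$, the lower envelope of $B$ somewhere exceeds the upper envelopes of $A$ and $C$, and then $\chi=1$ on $A\times B\times C$. The other case is symmetric. \epf

\noindent\textbf{Proof of Theorem \ref{tree}.} Put $N=L^{10L}$ and $\varepsilon=1/(12L^2)$. The number $s$ of Lemma \ref{cell} is $O(L^3\log L)$, so $3s^3\le L^{10}$ for large $L$.

We define random sets $Y_w$ for the binary words $w$ of length at most $L$, starting with $Y_\emptyset=[N]$. Given $Y_w$, divide it into a lower and an upper half, in the order of $[N]$. Choose $Y_{w0}$ in the lower half and $Y_{w1}$ in the upper half by Lemma \ref{cell}, using independent randomness each time. Each step divides the size by at most $3s^3$. Hence $|Y_w|\ge L^{10(L-|w|)}$, and no set is empty.

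Let $|w|<L$, let $u$ be a proper prefix of $w$, and let $z$ be the one of $u0,u1$ that is not a prefix of $w$. Call $(w,u)$ \emph{bad} if $\chi$ is not constant on $Y_{w0}\times Y_{w1}\times Y_z$. Condition on the sets indexed by $w$ and its prefixes. The three sets $Y_{w0},Y_{w1},Y_z$ are then independent and separated, and each is distributed as in Lemma \ref{cell}. By Lemma \ref{four}, the pair $(w,u)$ is bad with probability at most $12\varepsilon$.

Call a word $x$ of length $L$ \emph{good} if no pair of its prefixes is bad. It fails to be good with probability at most $\binom L2\cdot12\varepsilon\le1/2$. So some outcome has at least $2^{L-1}$ good words. Take one member of $Y_x$ for each good $x$. These members are distinct. They form a hierarchical system, whose tree consists of the prefixes of good words, with the nodes that have a single child suppressed. \epf

Taking $L=\lceil\log n\rceil+1$ and applying Lemmas \ref{dhh} and \ref{realize}, we obtain the upper bound of Theorem \ref{noncr}.

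\begin{corollary}
$r_{noncr}(n)\le n^{(10+o(1))\log\log n}$.
\end{corollary}

\section{Two constructions}

Both lower bounds come from antipodal systems of smooth functions $g_i$ whose differences have simple zeros. We turn them into bodies as in \cite{DHH1,DHH2}. If $\rho+g_i+g_i''>0$, then $\rho+g_i$ is the support function of a convex body $A_i$. Any two of these support functions cross exactly twice, so the bodies are noncrossing. Moreover $\chi(A_i,A_j,A_k)=\chi(i,j,k)\ne0$, so they are in general position, and a subfamily is representable exactly when its subsystem is. Our assumptions on tangencies exclude only finitely many values of $\rho$.

We will also need Warren's bound on sign patterns.

\begin{lemma}\label{warren}\cite{Wa}
If $m\ge k$, then $m$ polynomials of degree at most $2$ in $k$ real variables have at most $(8em/k)^k$ sign vectors without a zero entry.
\end{lemma}

\subsection{Disjoint bodies}
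Perturbing a grid is a standard way to produce many pseudoline arrangements \cite[Section 6.2]{Ma2}. We use a random perturbation and compare it with the count of order types of points due to Goodman and Pollack \cite{GP}.

\medskip

\noindent\textbf{Theorem \ref{disjoint}, lower bound.} \emph{$r(n)\ge cn^2/\log n$ for all large $n$.}

\medskip

\pf Put $K=\lceil10\sqrt{\log n}\,\rceil$ and $m=\lfloor n/(8K)\rfloor$. For each direction $d$ spanned by the grid $[m]^2$, let $\theta_d\in[0,\pi)$ be its normal angle. Choose a smooth function $\psi_d$ with $\psi_d(\theta+\pi)=-\psi_d(\theta)$ that equals $1$ near $\theta_d$ and vanishes near every other $\theta_{d'}$. For $p\in[m]^2$ put
$$g_p(\theta)=\langle p,\omega(\theta)\rangle+\eta\sum_d\xi_{p,d}\,\psi_d(\theta),$$
where the $\xi_{p,d}$ are independent and uniform in $[-1,1]$. Fix $\eta>0$ so small that the following hold for all values of the $\xi_{p,d}$. Each $g_p-g_q$ has exactly two zeros, both simple. They lie in the intervals around $\theta_d$ and $\theta_d+\pi$ on which all the functions $\psi$ are constant, where $d$ is the direction of $pq$. The graphs of three noncollinear points have no common point. For $\rho$ near $1/4$, the function $\rho+g_p$ is the support function of a body inside the open disk of radius $1/2$ around $p$. These bodies are disjoint.

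Let $p,q,r$ lie on a line of direction $d$, with coordinates $s_p,s_q,s_r$ along it. Near $\theta_d$, and up to a common summand, $g_p$ equals $s_p\sin(\theta-\theta_d)+\eta\xi_{p,d}$, and similarly for $q$ and $r$. So $\chi(p,q,r)$ is the sign of a nonzero linear form in $\xi_{p,d},\xi_{q,d},\xi_{r,d}$. In particular we almost surely have an antipodal system, and this sign is $\pm1$ with equal probability.

Fix a set $S$ of $n$ grid points. There are at least $K^2/2$ coprime pairs in $[K]^2$. In each of these directions at most $2Km\le n/4$ lines meet the grid, so $S$ contains at least $n/6$ disjoint collinear triples of that direction. Altogether this gives at least $K^2n/12$ triples with independent signs.

By Lemma \ref{warren}, $n$ labeled points have at most $n^{6n}$ different sign functions. There are at most $n^{2n}$ sets $S$. The probability that one of them is representable is therefore at most $n^{8n}2^{-K^2n/12}<1$. Hence $r(n)>m^2$. \epf

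\subsection{Noncrossing bodies}
The second construction is a tree of nested copies of one point configuration. At each level we slightly turn the lines between the points, so that the directions spanned by any seven points identify the level. In a representation, seven points have only fourteen coordinates, and these cannot encode so many levels.

\medskip

\noindent\textbf{Theorem \ref{noncr}, lower bound.} \emph{$r_{noncr}(n)\ge n^{c\log\log n}$ for all large $n$.}

\medskip

\pf Let $B$ be a large integer, let $R$ be a prime with $B^2\le R\le2B^2$, and put $T=R^{21}$. Identify the pairs $e\in\binom{[B]}2$ with distinct elements of $\mathbb F_R$. Let $\xi_1,\dots,\xi_T$ be all polynomials over $\mathbb F_R$ of degree at most $20$, and regard their values as integers in $\{0,\dots,R-1\}$. The values of $\xi_t$ on the $21$ pairs of any $7$-element subset of $[B]$ determine $t$.

Choose points $d_1,\dots,d_B$ whose pairs span distinct directions, and let $\theta^0_{ab}$ be the crossing angles of the functions $\langle d_a,\omega(\theta)\rangle$. For a small $\eta>0$ and $t\in[T]$ put
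$$\theta^t_{ab}=\theta^0_{ab}+\eta\Big(\xi_t(\{a,b\})+\frac t{T+1}\Big).$$
For each $t$ there is a smooth antipodal system $\varphi_{t,1},\dots,\varphi_{t,B}$ with these crossing angles and simple crossings. To obtain it, add for each pair $a<b$ a small multiple of a function $\psi$ to $\langle d_b,\omega\rangle$, where $\psi$, as in the previous proof, equals $1$ near $\theta^0_{ab}$ and vanishes near the crossing angles of all other pairs. We take $\eta$ so small that $\eta R<1$ and different choices of $(t,\{a,b\})$ give different angles modulo $\pi$.

For each word $x\in[B]^T$ define
$$g_x=\sum_{t=1}^T\lambda^t\varphi_{t,x_t}.$$
If $x$ and $y$ first differ at position $t$, then $\lambda^{-t}(g_y-g_x)$ tends to $\varphi_{t,y_t}-\varphi_{t,x_t}$ in the $C^1$ norm as $\lambda\to0$. So $g_y-g_x$ has exactly two zeros, both simple, and $\theta_{xy}\to\theta^t_{x_ty_t}$. For three distinct words the three limits are not all equal modulo $\pi$. Hence the $g_x$ form an antipodal system when $\lambda>0$ is small. For small $\lambda$, formula (\ref{sin}) also gives the following.

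\medskip

\noindent\textbf{Observation.} \emph{Suppose that $y$ and $z$ first differ at position $s$, that $y$ and $y'$ first differ at position $t>s$, and that $y_s=y_t=a$ and $z_s=y'_t=b$. Then $\chi(y,y',z)=-1$ if and only if $\xi_s(\{a,b\})\le\xi_t(\{a,b\})$.}

\medskip

Indeed, $\chi(y,y',z)$ is the sign of $\theta^s_{ab}-\theta^t_{ab}$.

Let $S\subset[B]^T$ be represented by points $p_x$, $x\in S$. We will show that $|S|<8^T$. Consider the tree of prefixes of words in $S$. For a prefix $w$ of length $t-1<T$, let $Ch(w)$ be the set of letters $a$ such that $wa$ is a prefix. We record the directions met along a branch by putting $\Pi(\emptyset)=\emptyset$ and
$$\Pi(wa)=\Pi(w)\cup\big\{\big(\{a,b\},\xi_t(\{a,b\})\big):b\in Ch(w),\ b\ne a\big\}.$$
Call $a\in Ch(w)$ \emph{new} if $\Pi(wa)\ne\Pi(w)$, and \emph{old} otherwise. Since $|\Pi(w)|\le R^2$, each word of $S$ has at most $R^2$ new letters. Call $w$ \emph{heavy} if $Ch(w)$ contains at least seven old letters.

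\medskip

\noindent\textbf{Claim.} \emph{Each $x\in S$ has $O(R^{19.5})$ heavy prefixes.}

\medskip

\pf For each heavy prefix $w$ of $x$ choose a set $Q$ of seven old letters in $Ch(w)$, and group the heavy prefixes according to the pair $(\Pi(w),Q)$. The sets $\Pi(w)$ increase along $x$, so there are at most $(R^2+1)B^7=O(R^{5.5})$ groups. It remains to show that a group $(\Pi,Q)$ has $O(R^{14})$ members.

Let $w_0$ be its shortest member. For each $(e,v)\in\Pi$ with $e\subset Q$ there is a word $z\in S$ that first differs from $x$ at a position $s\le|w_0|$, with $e=\{x_s,z_s\}$ and $\xi_s(e)=v$. Fix such a word, write $a=x_s$ and $b=z_s$, and form the polynomial
$$F_{e,v}=\det(P_b-P_a,\ p_z-P_a)$$
in the fourteen coordinates of unknown points indexed by $Q$. There are at least $21$ and at most $21R$ such polynomials.

Let $w$ be a member of the group, of length $t-1$. For each $a\in Q$ take a word $y^a\in S$ beginning with $wa$, and substitute $P_a=p_{y^a}$. By the Observation, $F_{e,v}$ becomes negative if $v\le\xi_t(e)$ and positive otherwise. The letters of $Q$ are old, so $(e,\xi_t(e))\in\Pi$ for every pair $e\subset Q$. Thus $\xi_t(e)$ is the largest $v$ for which $F_{e,v}$ is defined and negative. The sign vector therefore determines $21$ values of $\xi_t$, hence $t$, hence $w$. By Lemma \ref{warren} there are $O(R^{14})$ sign vectors. \hfill$\square$

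\medskip

Give the edge from $w$ to $wa$ the weight $1/(7B)$ if $w$ is heavy or $a$ is new, and the weight $1/7$ otherwise. The weights leaving any node add up to at most $6/7+B/(7B)=1$. So the products of the weights along the words of $S$ add up to at most $1$. By the Claim each product is at least $7^{-T}B^{-O(R^{19.5})}$. This exceeds $8^{-T}$ for large $B$, because $T=R^{21}$. Hence $|S|<8^T$.

Given $n$, take the largest $B$ with $8^{(2B^2)^{21}}\le n$. The $B^T$ bodies with support functions $\rho+g_x$, for a suitable large $\rho$, include no representable subfamily of size $n$. Since $T\ge B^{42}=\Theta(\log n)$, we have $B^T\ge n^{c\log\log n}$. \epf

\section{Order types}

\subsection{On the Bisztriczky--Fejes T\'oth conjecture}
Our results do not improve the bounds on $M(n)$. For points it is now known that $ES(n)\le2^{n+O(n^{1/3})}$ \cite{HSS}, and $M(n)\le r(ES(n))$ by Theorem \ref{hmms}. By the lower bound of Theorem \ref{disjoint}, however, $r(ES(n))\ge4^{n-o(n)}$. So the conjecture cannot be proved, even up to a subexponential factor, by this inequality.

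\begin{problem}
Does $\log r(n)/\log n$ have a limit, and if so, where does it lie between $2$ and $10$?
\end{problem}

\subsection{Oriented matroids}
The sign functions of antipodal systems are the chirotopes of acyclic uniform oriented matroids of rank $3$. Every simple arrangement of pseudolines comes from such a system through a wiring diagram, and the arrangement is stretchable exactly when the system is representable. See \cite[Chapter 6]{OM} for these correspondences.

\medskip

\noindent\textbf{Proof of Corollary \ref{stretch}.} For simple arrangements, the first statement follows from Theorem \ref{tree} and Lemma \ref{realize}. The second follows from Section 4.2, by taking the least $B$ with $B^T\ge N$ and keeping $N$ of the functions.

Now consider an arbitrary arrangement. If at least $\sqrt N$ pseudolines pass through one point, they form a stretchable subarrangement. Otherwise at most $N^{5/2}$ triples are concurrent. Remark 3 then gives a simple subarrangement with at least $N^{1/4}/3$ members, to which the simple case applies. \epf

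Every antipodal system has the signs of a family of noncrossing bodies \cite{DHH1}. The gap between Theorems \ref{disjoint} and \ref{noncr} shows that this is far from true for disjoint bodies.

\begin{corollary}
For all large $N$ there is an acyclic uniform oriented matroid of rank $3$ on $N$ elements such that no restriction to $N^{C/\log\log N}$ or more elements is the order type of a family of disjoint convex bodies.
\end{corollary}

\pf Take the system used for the second statement of Corollary \ref{stretch}, and let $k$ be the size of its largest representable subsystem. By Theorem \ref{disjoint}, a subsystem with the signs of a disjoint family has fewer than $(3k+3)^{10}$ members. \epf

In higher rank, Ramsey's theorem gives a realizable restriction, namely an alternating one, whose size is an iterated logarithm of $N$.

\begin{problem}
For fixed $d\ge4$, how large a realizable restriction must every uniform oriented matroid of rank $d$ on $N$ elements have?
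\end{problem}

\end{document}
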